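\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{sect}{}[section]
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\A}{{\cal A}}
\newcommand{\HQ}{H^{\rm Q}}
\begin{document}

\title{Which Groups Are the Homology Groups of a Connected Quandle?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all sequences $0,A_3,\dots,A_n$ that occur as the quandle homology in degrees $2,\dots,n$ of a finite connected quandle. The groups must be finite, and the alternating products $|A_k|\,|A_{k-1}|^{-1}|A_{k-2}|\cdots$ must be integers; there is no other condition. These conditions remain necessary when the second homology is non-zero, and further ones then appear. Every sequence of abelian groups is the homology of a possibly infinite connected quandle.
\end{abstract}

\section{Introduction}

Carter, Jelsovsky, Kamada and Saito \cite{CJKS} began the study of the size of quandle homology, whose cocycles define the state-sum invariants of \cite{CJKLS}. They bounded the Betti numbers from below, and they showed by geometric means that various quandles have non-zero homology. Litherland and Nelson \cite{LN} and Etingof and Gra\~na \cite{EG} then determined the Betti numbers of finite quandles. In particular, the groups $\HQ_k(X)$, $k\ge2$, of a finite connected quandle $X$ are finite. Later work has computed these groups for particular families \cite{Cl,Nos13,Nos26} and bounded their exponents \cite{SF}. The present paper asks which groups can occur at all.

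Our first aim is to find restrictions that hold for every finite connected quandle. We show that the numbers
\[
|\HQ_2(X)|,\qquad \frac{|\HQ_3(X)|}{|\HQ_2(X)|},\qquad
\frac{|\HQ_4(X)|\,|\HQ_2(X)|}{|\HQ_3(X)|},\qquad\dots
\]
are all integers (Theorem~\ref{thm:nec}). Our second and main aim is the converse: {\it when the second group is zero, every finite sequence of finite abelian groups that satisfies these conditions is the homology of infinitely many finite connected quandles} (Theorem~\ref{thm:main}). So there are non-trivial finite connected quandles whose homology vanishes from degree $2$ to any given degree, and the first non-zero group can be any finite abelian group in any degree $\geq 3$. Our third aim is to remove finiteness. Then no restriction remains (Theorem~\ref{thm:inf}), so the theorem of Kan and Thurston \cite{KT} on the homology of groups has an analogue for connected quandles.

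For finite quandles with $\HQ_2\ne0$ we do not obtain a complete list. Theorem~\ref{thm:nec} shows that this case is subject to additional restrictions, among them the Golod--Shafarevich inequality.

Section~3 gives a criterion under which the homology of a quandle is the shifted homology of a group. The restrictions are derived in Section~4, and the realization theorems are stated in Section~5. Section~6 realizes a given sequence by spaces, and Section~7 replaces spaces by finite groups. The proof is completed and applied in Section~8.

\section{Basic Notions}

A {\it quandle\/} is a set $X$ with an operation $*$ such that $x*x=x$, each map $x\mapsto x*y$ is bijective, and $(x*y)*z=(x*z)*(y*z)$. It is {\it connected\/} (homogeneous, in the terminology of \cite{CJKS}) if these bijections generate a transitive group. The group $C_k^{\rm Q}(X)$ is free abelian on the $k$-tuples with $x_i\neq x_{i+1}$ for all $i$; other tuples are read as zero. The boundary is
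\[
\partial(x_1,\dots,x_k)=\sum_{i=2}^k(-1)^i\bigl[(x_1,\dots,\widehat{x_i},\dots,x_k)
-(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_k)\bigr],
\]
and $\HQ_*(X)$ is the homology. We put $C_0^{\rm Q}(X)=\Z$ and $\partial_1=0$. Coefficients are integers unless indicated. For a module $M$ over $\Lambda=\Z[T,T^{-1}]$, the kernel and cokernel of $T-1$ are written $M^T$ and $M_T$. They have the same order if $M$ is finite.

\begin{sect}{\bf Triples.\ }{\rm
A {\it triple\/} $(G,P,t)$ consists of a group $G$ with abelianization $\Z$, an element $t$ that normally generates $G$, and a subgroup $P$ of $G'=[G,G]$ that commutes with $t$. Let $X$ be the set of right cosets of $P\times\langle t\rangle$ in $G$, and let $x_0$ be the trivial coset. For $x=x_0g$ put $m_x=g^{-1}tg$, and define $x*y=x\,m_y$. The elements $m_x$ generate $G$. Hence $X=X(G,P,t)$ is a connected quandle, of cardinality $[G':P]$, cf.~\cite{Joyce}.

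Every connected quandle $X$ has this form. Take for $G$ the associated group
\[
{\rm As}(X)=\langle m_x\ (x\in X)\mid m_xm_y=m_ym_{x*y}\rangle,
\]
put $t=m_{x_0}$, and let $P$ be the stabilizer of $x_0$ in $G'$. The kernel of the action of ${\rm As}(X)$ on $X$ is central. So if $X$ is finite, then $G'$ is finite by Schur's theorem.
}\end{sect}

\begin{sect}{\bf Admissible sequences.\ }{\rm
A sequence $A_2,\dots,A_n$ of abelian groups is {\it admissible\/} if the groups are finite and the numbers defined by
\[
a_1=1,\qquad a_k=|A_k|/a_{k-1}\quad(2\le k\le n)
\]
are integers.
}\end{sect}

\section{Quandle Homology and Group Homology}

Fix a triple $(G,P,t)$ with quandle $X$. Let $\A$ be the graded ring generated by $\Z[G]$ in degree $0$ and elements $s_x$, $x\in X$, in degree $1$, subject to
\[
s_xg=gs_{xg},\qquad s_x^2=0.
\]
It is a free left $\Z[G]$-module on the products $s_{x_1}\cdots s_{x_k}$ with $x_i\ne x_{i+1}$. The rules $\partial g=0$ and $\partial s_x=m_x-1$ respect the relations and extend to a differential by the graded Leibniz rule. Expanding the Leibniz rule shows that $\Z\otimes_G\A=C_*^{\rm Q}(X)$. This is the quandle version of the chain algebra of Clauwens \cite{Cl}; see also \cite{FG}.

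For a subgroup $H$ of $G$, write $H_*(H;\A)$ for the homology of ${\cal E}\otimes_H\A$, where ${\cal E}$ is a resolution of $\Z$ by free right $\Z[G]$-modules. Since $\A$ is free, this is also the homology of $\Z\otimes_H\A$. Thus $H_*(G;\A)=\HQ_*(X)$. The augmentation $\A\to\Z$ induces maps $e_H:H_k(H;\A)\to H_k(H)$. Let
\[
\nu_k:H_k(P)\to H_{k+1}(P\times\langle t\rangle)\to H_{k+1}(G)
\]
be induced by the cross product with a generator of $H_1(\langle t\rangle)$.

\begin{sect}\label{lem:shift}{\bf Lemma.\/}
{\rm(1)} $H_0(\A)=\Z$, and $G$ acts trivially on $H_*(\A)$.

{\rm(2)} For $k\ge0$ there is an isomorphism $\theta:H_k(P;\A)\to H_{k+1}(G;\A)$ such that $e_G\,\theta=\pm\nu_k\,e_P$.

The same holds with rational coefficients.
\end{sect}
{\it Proof.\/}
(1) We have $\partial(s_xa)+s_x\partial a=(m_x-1)a$, and the $m_x$ generate $G$.

(2) Put $s=s_{x_0}$; it commutes with $P$ and $t$. The rule $a\mapsto1\otimes sa$ defines a map $\sigma:\Z\otimes_P\A\to\Z\otimes_G\A$ of degree $1$ that anticommutes with $\partial$. Let ${\cal B}$ be the subalgebra $\Z[t^{\pm1}][s]/(s^2)$. Its augmentation is a homology isomorphism. The complex $\Z\otimes_P\A$ is a free left ${\cal B}$-module on the elements $gs_{y_1}\cdots s_{y_k}$, where $g$ runs over coset representatives and consecutive entries of $(x_0g,y_1,\dots,y_k)$ are distinct. Filtering by $k$, we see that $\Z\otimes_P\A\to\Z\otimes_{\cal B}(\Z\otimes_P\A)$ is a homology isomorphism. The map $\sigma$ factors through this quotient and sends the basis element just named to $(x_0g,y_1,\dots,y_k)$. So $\sigma$ induces isomorphisms $H_k(P;\A)\to H_{k+1}(G;\A)$.

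Right multiplication by $t$ on ${\cal E}$ is $P$-linear. Choose a $P$-linear homotopy $h$ with $(\partial h+h\partial)u=ut-u$. The induced map $H_k(P)\to H_{k+1}(G)$ is independent of the choices. It is $\pm\nu_k$, as one sees on the product resolution for $P\times\langle t\rangle$. Define
\[
\theta:{\cal E}\otimes_P\A\to{\cal E}\otimes_G\A,\qquad
\theta(u\otimes a)=hu\otimes a-(-1)^{|u|}\,u\otimes sa .
\]
Then $(\partial\theta+\theta\partial)(u\otimes a)=u(t-1)\otimes a-u\otimes(t-1)a=0$. Under the augmentation of ${\cal E}$, the map $\theta$ becomes $-\sigma$. Under the augmentation of $\A$, it becomes $h$. $\Box$

\begin{sect}\label{prop:crit}{\bf Proposition.\/}
Suppose that $\nu_k$ is an isomorphism for $0\le k\le n$. Then $H_k(\A)=0$ for $1\le k\le n$, and
\[
\HQ_{k+1}(X)\cong H_k(P)\qquad(0\le k\le n).
\]
The same holds with rational coefficients throughout.
\end{sect}
{\it Proof.\/}
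Let $1\le q\le n$, and assume that $H_k(\A)=0$ for $1\le k<q$. Then $e_P$ is bijective in degree $q-1$ and onto in degree $q$. By Lemma~\ref{lem:shift}(2), $e_G$ is bijective in degree $q$ and onto in degree $q+1$. By Lemma~\ref{lem:shift}(1), there is an exact sequence
\[
H_{q+1}(G;\A)\stackrel{e_G}{\to}H_{q+1}(G)\to H_q(\A)\to H_q(G;\A)\stackrel{e_G}{\to}H_q(G).
\]
Hence $H_q(\A)=0$. It follows that $e_P$ is bijective in degrees $\le n$, and we apply $\theta$. $\Box$

\medskip
Nosaka \cite{Nos26} identifies a covering of the rack space with the loop space of a homotopy pushout. Proposition~\ref{prop:crit} may be viewed as an acyclic case of the quandle analogue of that model.

\section{Restrictions on the Homology of Finite Quandles}

\begin{sect}\label{thm:nec}{\bf Theorem.\/}
Let $X$ be a finite connected quandle.
\begin{itemize}
\item[{\rm(1)}] The sequence $\HQ_2(X),\dots,\HQ_n(X)$ is admissible for every $n$.
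\item[{\rm(2)}] If $\HQ_2(X)$ has an element of order $e$, then $e$ divides $|\HQ_{2j}(X)|$ for all $j\ge1$.
\item[{\rm(3)}] If $\HQ_2(X)$ has $p$-rank $r\ge1$, then the $p$-rank of $\HQ_3(X)$ exceeds $r^2/4-r$.
\end{itemize}
\end{sect}

The finiteness asserted in (1) is known \cite{EG}. Part (2) parallels a non-vanishing theorem for the homology of finite groups in odd degrees \cite{CM}.

\medskip\noindent
{\it Proof.\/}
Use the triple with $G={\rm As}(X)$, so that $G'$ and $P$ are finite. Rationally, every $\nu_k$ is an isomorphism. So $H_k(\A)$ is a torsion group for $k\geq1$. It is finitely generated over the Noetherian ring $\Z[G]$, and $G$ acts trivially on it, so it is finite. Therefore $H_k(H;\A)$ is finite for every finite subgroup $H$ and every $k\ge1$.

(1) Put $M_k=H_k(G';\A)$. This is a $\Lambda$-module with $T$ acting as $t$; it is the twisted quandle homology of \cite{CES} with coefficients in $\Lambda$. The map $T-1$ on $\Z\otimes_{G'}\A$ is injective with cokernel $C_*^{\rm Q}(X)$. So there are exact sequences
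\[
0\to(M_k)_T\to\HQ_k(X)\to(M_{k-1})^T\to0 .
\]
For $k\ge1$ put $a_k=|(M_k)_T|=|(M_k)^T|$. Since $\HQ_1(X)=\Z$, we have $a_1=1$. For $k\ge2$ we have $|\HQ_k(X)|=a_ka_{k-1}$.

(2) In degrees $\le2$, the complex $\A$ is the chain complex of the universal cover of the presentation complex of ${\rm As}(X)$, with the trivial relations ($x=y$) omitted. So $H_1(\A)=0$. Lemma~\ref{lem:shift} now gives Eisermann's formula $\HQ_2(X)\cong H_1(P)$ \cite{Eis}, and a surjection $\HQ_3(X)\to H_2(P)$.

Choose a cyclic quotient $\pi=P/P_0$ of order $e$. The complex $\Z\otimes_{P_0}\A$ is free over $\Z[\pi]$. Its homology is $\Z$ in degree $0$ and finite in other degrees. It is therefore homotopy equivalent to a non-negatively graded complex $C$ of finitely generated free $\Z[\pi]$-modules. Let $Z_k$ and $B_k$ be the cycles and boundaries of $C$.

The Herbrand quotient $\eta=|\hat H^0(\pi;-)|/|\hat H^1(\pi;-)|$ is multiplicative in exact sequences. It equals $e$ on $\Z$, and $1$ on free modules and on finite modules. Hence
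\[
\eta(B_0)=1/e,\qquad \eta(Z_{k+1})=1/\eta(B_k),\qquad \eta(B_k)=\eta(Z_k)\quad(k\ge1).
\]
So $\eta(Z_k)=e$ for odd $k$, and then $e$ divides $|\hat H^0(\pi;Z_k)|$. The norm $\Sigma=\sum_{g\in\pi}g$ identifies $\Z\otimes_\pi C$ with $C^\pi$. Thus $\HQ_{k+1}(X)\cong Z_k^\pi/\Sigma B_k$, which maps onto $Z_k^\pi/\Sigma Z_k=\hat H^0(\pi;Z_k)$.

(3) The largest quotient $\bar P$ of $P$ that is a $p$-group has $r$ generators. The Golod--Shafarevich inequality \cite{Roq} says that $\dim H^2(\bar P;\F_p)>r^2/4$. The kernel of $P\to\bar P$ has no quotient of order $p$, so $H^2(\bar P;\F_p)$ injects into $H^2(P;\F_p)$. The dimension of the latter is $r$ plus the $p$-rank of $H_2(P)$. We saw that $H_2(P)$ is a quotient of $\HQ_3(X)$. $\Box$

\begin{sect}{\bf Example.\/} {\rm
For the dihedral quandle $R_3$, the orders of $\HQ_2,\dots,\HQ_7$ are $1,3,3,3,9,27$ \cite{Nos13}. So $a_2,\dots,a_7$ are $1,3,1,3,3,9$. For the tetrahedral quandle, the orders of $\HQ_2,\dots,\HQ_5$ are $2,8,16,128$ \cite{Nos26}. So $a_2,\dots,a_5$ are $2,4,4,32$. The sequence $\Z_2,\Z_2,0$ is admissible, but it is excluded by part (2).
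}\end{sect}

\section{The Realization Theorems}

\begin{sect}\label{thm:main}{\bf Theorem.\/}
Let $n\ge3$, and let $A_2,\dots,A_n$ be abelian groups with $A_2=0$. There is a finite connected quandle $X$ with
\[
\HQ_k(X)\cong A_k\qquad(2\le k\le n)
\]
if and only if the sequence is admissible. In that case there are infinitely many such quandles.
\end{sect}

\begin{sect}\label{thm:inf}{\bf Theorem.\/}
For every infinite sequence $A_2,A_3,\dots$ of abelian groups there is a connected quandle $X$ with $\HQ_k(X)\cong A_k$ for all $k\ge2$.
\end{sect}

Both are proved by constructing a triple to which Proposition~\ref{prop:crit} applies. Amalgamated products make this easy when infinite groups are allowed, and we treat that case first.

\begin{sect}{\bf Proof of Theorem \ref{thm:inf}.} {\rm
By \cite{KT} there is a group $P$ with $H_k(P)\cong A_{k+1}$ for all $k\ge1$. Every group embeds in a non-trivial algebraically closed group. Such groups are simple \cite{Neu} and acyclic \cite{BDH}. Choose non-abelian simple acyclic groups $D$ and $D'$ with $P\times D\subset D'$, and choose $1\ne d\in D$. With $z$ of infinite order, put
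\[
G=(P\times D\times\langle z\rangle)*_{P\times D}D',\qquad t=dz .
\]
The inclusions $P\subset P\times D$ and $P\times\langle t\rangle\subset P\times D\times\langle z\rangle$ are homology isomorphisms. By the Mayer--Vietoris sequence, every $\nu_k$ is an isomorphism.

In the quotient of $G$ by the normal closure of $t$, the element $d=z^{-1}$ commutes with the image of $D$. So $D$ maps trivially, and then so do $D'$ and $z$. Thus $(G,P,t)$ is a triple, and Proposition~\ref{prop:crit} applies. $\Box$
}\end{sect}

\section{Realization by Spaces}

For a map $f:W\times S^1\to B$, define $\nu_k:H_k(W)\to H_{k+1}(B)$ by $\nu_k(w)=f_*(w\times[S^1])$. If $\pi_1(B)=\Z$, the homology of the universal cover $\widetilde B$ is a $\Lambda$-module. It is related to $H_*(B)$ by the Wang sequence.

\begin{sect}\label{lem:module}{\bf Lemma.\/}
Let $I$ and $Q$ be finite abelian groups of the same order. There is a finite $\Lambda$-module $M$ with $M^T\cong I$ and $M_T\cong Q$.
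\end{sect}
{\it Proof.\/}
We may assume that the order is a prime power $p^e$. Let $R$ be the ring of $p$-adic integers. Choose distinct $\lambda_1,\dots,\lambda_e\in R$ of valuation $1$, and let $x$ act on $R[1/p]^e$ diagonally with these eigenvalues. A set of $j$ of the coordinates carries an $x$-invariant lattice isomorphic to $R[x]/\prod(x-\lambda_i)$. The cokernel of $x$ on this lattice is cyclic of order $p^j$.

Partitioning the coordinates, we obtain invariant lattices ${\cal L}$ and ${\cal L}'$ of full rank with ${\cal L}/x{\cal L}\cong Q$ and ${\cal L}'/x{\cal L}'\cong I$. Multiply ${\cal L}'$ by a power of $p$ so that ${\cal L}'\subset x{\cal L}$. Put $M={\cal L}/{\cal L}'$ and $T=1+x$. Then $x$ is nilpotent on $M$, so $T$ is invertible. We have $M_T={\cal L}/x{\cal L}$ and $M^T=x^{-1}{\cal L}'/{\cal L}'\cong I$. $\Box$

\begin{sect}\label{prop:spaces}{\bf Proposition.\/}
Let $A_2,\dots,A_n$ be admissible with $A_2=0$. There are finite connected complexes $W$ and $B$ and a map $f:W\times S^1\to B$ with the following properties.
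\begin{itemize}
\item[{\rm(1)}] $W$ is simply connected, and $f$ is an isomorphism on $\pi_1$.
\item[{\rm(2)}] The reduced homology groups of $W$ and $\widetilde B$ are finite.
\item[{\rm(3)}] $H_k(W)\cong A_{k+1}$ for $1\le k<n$, and every $\nu_k$ is an isomorphism.
\end{itemize}
\end{sect}
{\it Proof.\/}
Let $A_{n+1}$ be a cyclic group of order $a_n$, so that $a_{n+1}=1$. Choose subgroups $Q_k\subset A_k$ of order $a_k$, and put $I_k=A_{k+1}/Q_{k+1}$. Then $|I_k|=|Q_k|$. For $2\le k\le n$, choose a finite module $M_k$ with $M_k^T=I_k$ and $(M_k)_T=Q_k$. Put $M_{n+1}=0$.

By downward induction on $k=n+1,\dots,2$, we construct maps $f_k:W_k\times S^1\to B_k$ satisfying (1) and (2), such that
\begin{itemize}
\item $W_k$ is a wedge of Moore spaces with $H_i(W_k)=A_{i+1}$ for $k\le i\le n$ and no other reduced homology;
\item $\widetilde B_k$ is $(k-1)$-connected and $H_k(\widetilde B_k)=M_k$, so that $H_k(B_k)=Q_k$;
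\item $\nu_i$ is an isomorphism for $i\ge k$.
\end{itemize}
Since $Q_2=0$, the map $f_2$ is then as required. Start with $W_{n+1}$ a point and $B_{n+1}=S^1$. Now let $2\le k\le n$, and suppose that $f_{k+1}$ has been constructed.

{\it Step 1.} Let $Z_Q$ be a Moore space with $H_k(Z_Q)=Q_{k+1}$. Write its reduced cellular chain complex as an inclusion $F'\subset F$ of free abelian groups, in degrees $k+1$ and $k$. We define a map $g:Z_Q\times S^1\to B_{k+1}$ by altering the composite $Z_Q\times S^1\to S^1\to B_{k+1}$ on the $(k+1)$-cells. Such an alteration is given by homomorphisms
\[
u:F'\to M_{k+1},\qquad v:F\to M_{k+1}
\]
into $\pi_{k+1}(B_{k+1})=M_{k+1}$. The obstruction to extending it over the $(k+2)$-cells is $\pm v|_{F'}\pm(T-1)u$.

Let $v$ be a lift of $F\to Q_{k+1}=(M_{k+1})_T$. Then $v(F')\subset(T-1)M_{k+1}$. Since $F'$ is free, $u$ can be chosen to make the obstruction vanish. The resulting map $g$ induces an isomorphism $\nu_k:H_k(Z_Q)\to H_{k+1}(B_{k+1})$.

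{\it Step 2.} Embed $Z_Q$ as a subcomplex of a Moore space $Z_A$, realizing $Q_{k+1}\subset A_{k+1}$ on $H_k$. Put
\[
W_k=W_{k+1}\vee Z_A,\qquad B'=B_{k+1}\cup_g(Z_A\times S^1).
\]
The map $f_{k+1}$ extends to $W_k\times S^1\to B'$. The pair $(B',B_{k+1})$ has homology $I_k$ in degrees $k$ and $k+1$, and none in other degrees. So there is an exact sequence
\[
0\to H_{k+1}(B_{k+1})\to H_{k+1}(B')\to I_k\to0 .
\]
The maps $\nu_k$ compare $0\to Q_{k+1}\to A_{k+1}\to I_k\to0$ with this sequence. By the five lemma, $\nu_k:H_k(W_k)\to H_{k+1}(B')$ is an isomorphism. The higher $\nu_i$ are unchanged. The cover $\widetilde B'$ is $(k-1)$-connected and has finite reduced homology. Moreover $H_k(\widetilde B')=I_k$, with $T$ acting trivially.

{\it Step 3.} We enlarge $I_k$ to $M_k$. Put $\bar M=M_k/I_k$, and take a resolution $0\to F_2\to F_1\to F_0\to\bar M\to0$ by finitely generated free $\Lambda$-modules. Wedge one $k$-sphere onto $B'$ for each generator of $F_0$. Then $\pi_k$ becomes $I_k\oplus F_0$. A lift $F_0\to M_k$ makes this module surject onto $M_k$, with kernel isomorphic to the image of $F_1$ in $F_0$. Attach $(k+1)$-cells indexed by the generators of $F_1$ to kill this kernel.

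Modulo $\widetilde B'$, the universal cover now has homology $F_2$ in degree $k+1$. Since $I_k$ injects into $M_k$, these relative classes come from absolute classes. The latter are spherical, because the Hurewicz map of a $(k-1)$-connected space is onto in degree $k+1$. Attach $(k+2)$-cells along spheres representing the generators of $F_2$, and call the result $B_k$.

The homology of $(\widetilde B_k,\widetilde B')$ is $\bar M$, concentrated in degree $k$, and $H_k(\widetilde B_k)=M_k$. By the Wang sequence, $(B_k,B')$ has homology $\bar M_T$ in degree $k$ and $\bar M^T$ in degree $k+1$, and no other homology. Thus we have an exact sequence
\[
0\to H_{k+1}(B')\to H_{k+1}(B_k)\to\bar M^T\to I_k\to Q_k\to\bar M_T\to0 .
\]
Here $|\bar M^T|=|\bar M_T|$ and $|I_k|=|Q_k|$, so the first map is bijective. The homology in higher degrees is unchanged. This completes the induction. $\Box$

\section{Approximation by Finite Groups}

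A connected space is {\it $\pi$-finite\/} if its homotopy groups are finite and almost all zero. Fix an integer $N\ge2$ for this section.

\begin{sect}\label{prop:approx}{\bf Proposition.\/}
Let $C$ be a finite cyclic group and $P$ a finite group. Let $E\to BC$ be a fibration whose fiber $Y$ is simply connected and $\pi$-finite, and let $\sigma:B(P\times C)\to E$ be a map over $BC$. There exist
\begin{itemize}
\item a finite group $\bar G$ containing $P\times C$,
\item a homomorphism $\bar G\to C$ that extends the projection, with kernel $G_0$, and
\item a map $B\bar G\to E$ over $BC$ that extends $\sigma$ up to homotopy over $BC$,
\end{itemize}
such that $BG_0\to Y$ is an isomorphism on homology in degrees $<N$. If $C\ne1$, the quotient of $\bar G$ by the normal closure of $C$ is solvable. The group $\bar G$ can be taken arbitrarily large.
\end{sect}

For $P=C=1$ this is an analogue of the Kan--Thurston theorem in a range of degrees. We need the relative form, with a prescribed subgroup, and give a full proof.

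Call a map {\it $p$-acyclic\/} if its homotopy fiber is connected and has no mod $p$ homology in degrees $1,\dots,N$. Such maps are closed under composition and base change. They induce isomorphisms on mod $p$ homology in degrees $\le N$. We use the following standard consequence of the Serre spectral sequence. A map from a connected space to a simply connected space is $p$-acyclic if it is an isomorphism on mod $p$ homology in degrees $\le N+1$. Homotopy quotients are written $Z_{hG}$.

\begin{sect}\label{BS}{\bf The theorem of Betley and Suslin.\/} {\rm
Let ${\cal V}$ be the category of finite-dimensional $\F_q$-vector spaces. A functor ${\cal V}\to{\cal V}$, of either variance, is {\it finite\/} if it is polynomial in the sense of Eilenberg and Mac~Lane. Let $\Phi$ be contravariant and $\Psi$ covariant, both finite. Then for each $i$ the natural map
\[
H_i(GL(V);\Phi(V)\otimes\Psi(V))\to{\rm Tor}_i^{\cal V}(\Phi,\Psi)
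\]
is an isomorphism once $\dim V$ is large. This is the linear dual of the comparison theorem in \cite{Bet} and \cite[Appendix]{FFSS}. Finite functors have finite length, and there are finitely many simple ones of each degree \cite{Kuhn}. So the required bound on $\dim V$ depends only on $q$, $i$ and the degrees of $\Phi$ and $\Psi$.
}\end{sect}

Choose $q_0\ge3$ such that every prime power $q=p^f\ge q_0$ satisfies
\begin{equation}\label{eq:large}
(q-1)/2>(2f+1)^{2N+4}.
\end{equation}
In the next two lemmas, $q=p^f\ge q_0$ is fixed. Tensor products with $J$ are taken over $\F_p$.

\begin{sect}\label{lem:EM}{\bf Lemma.\/}
Let $V=\F_q^m$ with $m$ large, and let $L\subset GL(V)$ be the upper triangular group. For every finite $\F_p$-vector space $J$ and every $a\ge1$, the evaluation pairing induces a map
\[
\bigl(K(V\otimes J,a)\times K(V^*,1)\bigr)_{hL}\to K(\F_q\otimes J,a+1)
\]
that is an isomorphism on mod $p$ homology in degrees $\le N+1$. The bound on $m$ does not depend on $J$ or $a$.
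\end{sect}
{\it Proof.\/}
Use coefficients in $\F_q$. By the theorem of Cartan and Serre, $H^j(K(U,a))$ is, naturally in the finite $\F_p$-space $U$, a quotient of a sum of tensor powers of $U^*$ of degrees $\le j$, with scalars extended to $\F_q$. Hence $H_j(K(V\otimes J,a))$ and $H_j(K(V^*,1))$ are finite functors of $V$ of degree $\le j$. Their weights for the diagonal torus are products of at most $j$ Frobenius twists of coordinate characters and their inverses.

{\it The statement for $GL(V)$.} Let $J_\bullet$ and $I_\bullet$ be the standard simplicial $\F_p$-vector spaces $K(J,a)$ and $K(\F_p,1)$. The chain complexes of our two spaces are
\[
\Psi_\bullet(V)=\F_q[V\otimes J_\bullet],\qquad\Phi_\bullet(V)=\F_q[V^*\otimes I_\bullet].
\]
By \ref{BS} and the hyperhomology spectral sequences, the natural map
\[
\Phi_\bullet(V)\otimes^{\bf L}_{GL(V)}\Psi_\bullet(V)\to\Phi_\bullet\otimes^{\bf L}_{\cal V}\Psi_\bullet
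\]
is an isomorphism on homology in degrees $\le N+1$, for $m$ large.

Each $\Psi_i=\F_q[{\rm Hom}((\F_q\otimes J_i)^*,-)]$ is projective. Yoneda's lemma gives
\[
\Phi_j\otimes_{\cal V}\Psi_i=\F_q[\F_q\otimes J_i\otimes I_j].
\]
Under this identification, the natural map is induced by evaluation. By the Eilenberg--Zilber theorem, the target computes the homology of the diagonal $\F_q\otimes J_\bullet\otimes I_\bullet$, which is a $K(\F_q\otimes J,a+1)$.

{\it Passage to $L$.} Put $M=H_u(K(V\otimes J,a))\otimes H_v(K(V^*,1))$ with $u+v\le N+2$. It suffices to show that $H_i(L;M)\to H_i(GL(V);M)$ is bijective for $i\le N+2$. We use a weight argument of the kind found in \cite{CPSK}.

Let $L_s\supset L$ be the minimal parabolic subgroup for a simple reflection $s$, and let $U_s$ be its unipotent radical. The quotient $L_s/U_s$ has a normal subgroup $SL_2(\F_q)$. We have $\F_q[L_s/L]=\F_q\oplus{\rm St}$. The Steinberg module ${\rm St}$ is simple, projective and self-dual over $SL_2(\F_q)$. It has at least $(q-1)/2$ distinct weights for the subgroup $\{{\rm diag}(z,z^{-1})\}$.

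Filter $U_s$ by root subgroups. Each root of $U_s$ and each coordinate character restricts to $z^0$ or $z^{\pm1}$. So for $j\le N+2$, the weights of $H_j(U_s;M)$ have the form $z^w$, where $w$ is a sum of at most $2N+4$ terms $\pm p^e$ with $0\le e<f$. By (\ref{eq:large}), ${\rm St}$ is not a composition factor of $H_j(U_s;M)$. Hence
\[
H_*\bigl(SL_2(\F_q);H_j(U_s;M)\otimes{\rm St}\bigr)=0 .
\]
The Lyndon--Hochschild--Serre spectral sequences give $H_i(L_s;M\otimes{\rm St})=0$ for $i\le N+2$. Thus $H_i(L;M)\to H_i(L_s;M)$ is bijective in this range. Its inverse is the transfer, since the index $q+1$ equals $1$ in $\F_q$.

The Hecke algebra of $(GL(V),L)$ acts on $H_i(L;M)$. It has a basis $\tau_w$ indexed by the Weyl group, and each $\tau_w$ with $w\ne1$ is a product of operators $\tau_s$. The operator $1+\tau_s$ is the map to $H_i(L_s;M)$ followed by transfer, so $\tau_s$ acts as $0$. The map to $H_i(GL(V);M)$ followed by transfer is $\sum_w\tau_w$, which therefore acts as $1$. The composite in the other order is $[GL(V):L]=1\in\F_q$. $\Box$

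\begin{sect}\label{D}{\bf The groups $D$.\/} {\rm
Let $S$ be a finite perfect group acting $2$-transitively on a set $\Omega$ with $|\Omega|>N+1$. Let ${\bf T}$ be the diagonal quotient of $L$. Let $D$ be the kernel of the homomorphism $L^\Omega\to{\bf T}$ that multiplies the diagonal parts. The group $D$ is solvable, its prime divisors divide $q(q-1)$, and $S$ acts on it by permuting coordinates. We need two further properties.

(i) {\it $D\rtimes S$ is perfect.} Since $q\ge3$, each root subgroup in each coordinate is scaled non-trivially by some diagonal element of $D$. So it lies in $[D,D]$. The diagonal part of $D$ is generated by the elements $[x;\omega,\omega']$ that have $x\in{\bf T}$ at $\omega$, $x^{-1}$ at $\omega'$, and $1$ elsewhere. In the abelianization of $D\rtimes S$, such an element does not depend on the ordered pair $(\omega,\omega')$. It is then trivial, because $[x;\omega,\omega'][x;\omega',\omega'']=[x;\omega,\omega'']$.

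(ii) {\it The map}
\begin{equation}\label{eq:pair}
\bigl(K((V\otimes J)^\Omega,a)\times K((V^*)^\Omega,1)\bigr)_{hD}\to K((\F_q\otimes J)^\Omega,a+1)
\end{equation}
{\it is $p$-acyclic.} Put $Z=K(V\otimes J,a)\times K(V^*,1)$. By Shapiro's lemma and the K\"unneth formula, the $\F_q$-homology of the source is
\[
\bigoplus_\chi H_*(Z_{hL};\chi)^{\otimes\Omega},
\]
where $\chi$ runs over the characters ${\bf T}\to\F_q^\times$. If $\chi\ne1$, then $H_0(Z_{hL};\chi)=0$, so that summand vanishes in degrees $<|\Omega|$. Lemma~\ref{lem:EM} applies to the summand $\chi=1$. This proves (ii).

Taking $J=0$, we find that $BD$, which is a retract of the source of (\ref{eq:pair}), has no mod $p$ homology in degrees $1,\dots,N$.
}\end{sect}

Define $c(1)=0$ and $c(k)=2c(k-1)+1$.

\begin{sect}\label{lem:stage}{\bf Lemma.\/}
Let $\Delta$ be a finite group with $c(k)$ homomorphisms $\Delta\to S$, through which it acts on the factors of $D^{c(k)}$. Let $E\to B\Delta$ be a fibration with fiber $K(M,k)$, where $M$ is a finite $\F_p$-vector space. Let $\Pi\subset\Delta$ be a subgroup and $\sigma:B\Pi\to E$ a map over $B\Delta$. There exist
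\begin{itemize}
\item a surjection $\widetilde\Delta\to D^{c(k)}\rtimes\Delta$ whose kernel is a finite $p$-group,
\item a lift of the subgroup $\Pi$ to $\widetilde\Delta$, and
\item a $p$-acyclic map $B\widetilde\Delta\to E$ over $B\Delta$ that extends $\sigma$ up to homotopy over $B\Delta$.
\end{itemize}
\end{sect}
{\it Proof.\/}
If $k=1$, take $\widetilde\Delta=\pi_1(E)$. Let $k\ge2$, and proceed by induction.

Embed the $\Delta$-module $M$ in a finite free $\F_p[\Delta]$-module $J$. Let $\Delta$ act on $\Omega$ through the first homomorphism to $S$. Then $J'=(\F_q\otimes J)^\Omega$ is again free, and it contains $M$ diagonally. The fibration $E$ is classified by an element of $H^{k+1}(\Delta;M)$, and $H^{k+1}(\Delta;J')=0$. So there is a map
\[
E\to E'=K(J',k)_{h\Delta}
\]
over $B\Delta$ with homotopy fiber $K(J'/M,k-1)$.

Put $\Delta_0=(V^*)^\Omega\rtimes(D\rtimes\Delta)$ and $E_0=K((V\otimes J)^\Omega,k-1)_{h\Delta_0}$. In the simplicial models above, the pairing is equivariant for $D\rtimes\Delta$. It defines a map $E_0\to E'$ over $B\Delta$. On fibers this is the map (\ref{eq:pair}) with $a=k-1$, so it is $p$-acyclic.

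Apply the induction hypothesis to $E_0\to B\Delta_0$, with the zero section over $\Pi$ and the next $c(k-1)$ homomorphisms to $S$. We obtain a group $\Delta_1\supset\Pi$ and a $p$-acyclic map $B\Delta_1\to E_0\to E'$.

Let $E_1$ be the homotopy pullback of $E\to E'$ to $B\Delta_1$. The map $E_1\to E$ is $p$-acyclic. Since $H^k(\Pi;J')=0$, the two maps $B\Pi\to E'$ through $B\Delta_1$ and through $E$ are homotopic over $B\Delta$. So $\sigma$ lifts to a map $B\Pi\to E_1$ over $B\Delta_1$. The fiber of $E_1\to B\Delta_1$ is $K(J'/M,k-1)$. Apply the induction hypothesis to it, with the last $c(k-1)$ homomorphisms. The resulting group $\widetilde\Delta$ is an extension of $D^{c(k)}\rtimes\Delta$ by a $p$-group, as required. $\Box$

\begin{sect}{\bf Proof of Proposition \ref{prop:approx}.} {\rm
Put $\Pi=P\times C$. Lemma~\ref{lem:stage} works at one prime, and the groups $D$ that it introduces have homology at other primes. We therefore put all of these groups into the base at the outset, and remove their homology along with the rest.

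{\it Step 1: the group $S$.} The space $BGL(\F_2)^+$ is a connected homotopy associative $H$-space under block sum, and its homotopy groups are finite \cite{Qui}. So the homotopy classes of maps into it from the (finite) $(N+2)$-skeleton of $B\Pi$ form a finite group. Hence some multiple of the regular representation of $\Pi$ is null on that skeleton. By compactness, for all large $r$ there is an embedding
\[
\Pi\subset S=GL_r(\F_2)
\]
for which $B\Pi\to BS^+$ is null on the $(N+2)$-skeleton. For $r\ge3$ the group $S$ is non-abelian and simple. It acts $2$-transitively on the set $\Omega$ of non-zero vectors. Take $r$ so large that $|\Omega|>N+1$.

{\it Step 2: the primes.} Choose $b\ge q_0^2$ exceeding every prime that divides $|S|$ or the order of a homotopy group of $Y$. Let ${\cal P}$ be the set of primes $\le b$. For $p\in{\cal P}$, let $q$ be the least power of $p$ with $q\ge q_0$. Then $q=p$ or $q<q_0^2$, so $q\le b$. Let $D_p$ be the group constructed in \ref{D} for this $q$. Put
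\[
\Theta=\Bigl(\prod_{p\in{\cal P}}D_p\Bigr)\rtimes S,\qquad\Theta_p=\Theta/D_p .
\]
These groups are perfect by \ref{D}(i), and all their prime divisors lie in ${\cal P}$.

{\it Step 3: two towers at each prime.} The space $B\Theta_p^+$ is simply connected and has finite homotopy groups. Let $Z_p$ be the $p$-localization of its Postnikov section in degrees $\le N+2$. Let $F_p$ be the homotopy fiber of $B\Theta_p\to Z_p$. It is connected and has no mod $p$ homology in degrees $1,\dots,N$. The map $BS\to Z_p$ factors through $BS^+$. So $B\Pi\to Z_p$ is null by Step~1, and $B\Pi\to B\Theta_p$ lifts to $F_p$.

Let $E_p\to BC$ be the fiberwise $p$-localization of $E$, with fiber $Y_p$. Then $E$ is the homotopy fiber product over $BC$ of the $E_p$, $p\in{\cal P}$.

The fibers of $F_p\to B\Theta_p$ and $E_p\to BC$ are $\pi$-finite, and their homotopy groups are abelian $p$-groups. Refine the Moore--Postnikov towers by filtering each homotopy group by its multiples by powers of $p$. Each map becomes a finite tower of fibrations with fibers $K(M,k)$, where $M$ is a finite $\F_p$-vector space. Choose $c\ge1$ at least as large as the sum of the numbers $c(k)$ over all stages of both towers, for every $p\in{\cal P}$.

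{\it Step 4: the extension at $p$.} Put $\Gamma=\Theta^c\times C$ and $\Gamma_p=\Theta_p^c\times C$, so that $\Gamma=D_p^c\rtimes\Gamma_p$. Embed $\Pi$ in $\Gamma$ diagonally, using $\Pi\subset S$ and the projection to $C$. Consider the fibration
\[
F_p^{\,c}\times E_p\to B\Gamma_p .
\]
Step~3 and the map $\sigma$ give a lift of $B\Pi$ to its total space. Take the $c$-th power of the first tower, stage by stage, and follow it by the second tower. This presents the fibration as a tower of the same kind, and {\it the number and the degrees of its stages do not depend on $c$.}

There are $c$ projections $\Gamma_p\to S$. We can therefore go up the tower, pulling each stage back to the group already constructed and applying Lemma~\ref{lem:stage} with projections not yet used. At the end, form the semidirect product with any unused factors $D_p$. This preserves $p$-acyclicity by the last remark in \ref{D}. We obtain an extension $G_p\to\Gamma$ by a $p$-group, a lift of $\Pi$ to $G_p$, and $p$-acyclic maps
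\[
BG_p\to F_p^{\,c}\times E_p\to E_p
\]
over $BC$. Their composite extends $B\Pi\to E\to E_p$ up to homotopy over $BC$.

{\it Step 5: assembling the primes.} Let $\bar G$ be the fiber product over $\Gamma$ of the groups $G_p$, $p\in{\cal P}$. It contains $\Pi$. The kernel of $\bar G\to G_p$ has order prime to $p$, so $B\bar G\to E_p$ is $p$-acyclic. These maps combine to give a map $B\bar G\to E$ over $BC$ that extends $\sigma$.

On fibers, $BG_0\to Y$ is an isomorphism on mod $p$ homology in degrees $\le N$ for each $p\in{\cal P}$. At the other primes, neither space has reduced homology. The reduced integral homology groups of both spaces are finite. So the map is an isomorphism on integral homology in degrees $<N$.

The kernel of $\bar G\to S^c$ is solvable. If $C\ne1$, a generator of $C$ maps to an element $(s,\dots,s)$ with $s\ne1$, and such an element normally generates $S^c$. This proves the solvability assertion. Finally, $r$ can be taken arbitrarily large. $\Box$
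}\end{sect}

\section{Proof of the Main Theorem and Applications}

\begin{sect}\label{proof}{\bf Proof of Theorem \ref{thm:main}.} {\rm
Necessity is Theorem~\ref{thm:nec}(1). Suppose that the sequence is admissible, and take $f:W\times S^1\to B$ from Proposition~\ref{prop:spaces}. Put $N=n+2$. Replace $W$ and $B$ by their Postnikov sections $\bar W$ and $\bar B$ in degrees $\le N$. This does not change homology in degrees $\le N$. By Serre's theorem, $\bar W$ and the fiber $Y$ of $\bar B\to S^1$ are simply connected and $\pi$-finite. Proposition~\ref{prop:approx}, applied with both given groups trivial, provides a finite group $P$ and a map $BP\to\bar W$ that is an isomorphism on homology in degrees $<N$.

Next we replace $S^1$ by the classifying space of a finite cyclic group. The fibration $\bar B\to S^1$, together with the fiberwise map $\bar W\times S^1\to\bar B$, is classified by a loop in ${\rm Map}(\bar W,Y)_{h{\rm Aut}(Y)}$. Every component of this space is $\pi$-finite.

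A loop in a $\pi$-finite space extends over $B\Z_d$ when $d$ is sufficiently divisible. Indeed, this is clear for the first Postnikov stage. Each later obstruction lies in a group $H^j(\Z_d;\pi)$ with $j\ge3$ and $\pi$ finite, and it is killed by inflation to $\Z_{d|\pi|}$. Lifts over $S^1$ to the later stages are unique up to homotopy, so the extension agrees with the given loop.

Thus for some $C=\Z_d$ with $d>1$, there are a fibration $E\to BC$ and a map $\bar W\times BC\to E$ over $BC$ whose pullback to $S^1$ is $\bar W\times S^1\to\bar B$. Apply Proposition~\ref{prop:approx} to the composite $BP\times BC\to\bar W\times BC\to E$. With $\gamma$ the standard generator of $C\subset\bar G$, put
\[
G=\bar G\times_C\Z,\qquad t=(\gamma,1).
\]
Then $G=G_0\rtimes\langle t\rangle$, and $P\subset G_0$ commutes with $t$. Pulling back to $S^1$ gives a homotopy commutative square
\[
\begin{array}{ccc}
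BP\times S^1&\to&BG\\
\downarrow&&\downarrow\\
\bar W\times S^1&\to&\bar B .
\end{array}
\]
By the Wang sequences, the right-hand map is an isomorphism on homology in degrees $<N$. Hence $\nu_k:H_k(P)\to H_{k+1}(G)$ is an isomorphism for $0\le k\le n$.

In particular, $t$ generates $H_1(G)=\Z$. So $G'=G_0$, and the quotient of $G$ by the normal closure of $t$ is perfect. This quotient is also the quotient of $\bar G$ by the normal closure of $C$, which is solvable. It is therefore trivial, and $(G,P,t)$ is a triple.

The quandle $X=X(G,P,t)$ is connected and has $|G_0|/|P|$ elements. This number can be made arbitrarily large. By Proposition~\ref{prop:crit},
\[
\HQ_{k+1}(X)\cong H_k(P)\cong H_k(W)\cong A_{k+1}\qquad(1\le k<n).\quad\Box
\]
}\end{sect}

\begin{sect}{\bf Corollary.\/}
Let $3\le k<n$, and let $A$ and $A'$ be finite abelian groups. There is a non-trivial finite connected quandle with $\HQ_k\cong A$, $\HQ_{k+1}\cong A'$, and $\HQ_i=0$ for all other $i$ with $2\le i\le n$, if and only if
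\begin{itemize}
\item $|A|$ divides $|A'|$, in case $n=k+1$;
\item $|A|=|A'|$, in case $n>k+1$.
\end{itemize}
In particular, the homology of a non-trivial finite connected quandle can vanish in all degrees from $2$ to $n$.
\end{sect}
{\it Proof.\/} Here $a_k=|A|$ and $a_{k+1}=|A'|/|A|$, and each later $a_i$ is the reciprocal of its predecessor. $\Box$

\medskip
In \cite{CJKS}, non-vanishing of homology is sought as a first step towards non-trivial state-sum invariants. Our examples show that this step does not suffice, whatever the homology group is.

\begin{sect}{\bf Corollary.\/}
For every finite abelian group $A$ there is a finite connected quandle $X$ with $\HQ_3(X)\cong A$ that has the following property. For every quandle $3$-cocycle of $X$ and every oriented surface-link in $4$-space, the state-sum invariant of \cite{CJKLS} equals the number of colorings.
\end{sect}
{\it Proof.\/}
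Take the quandle constructed in \ref{proof} for the sequence $0,A$. By Proposition~\ref{prop:crit}, $H_3(\A)=0$. Consider a surface diagram in ${\bf R}^3$ colored by $X$. Label its regions by elements of $G$, so that crossing a sheet of color $x$ in the normal direction multiplies the label by $m_x$ on the right. This is possible because $m_xm_y=m_ym_{x*y}$ and ${\bf R}^3$ is simply connected, cf.~\cite{FRS}.

Assign $\pm gs_xs_ys_z$ to a triple point with colors $(x,y,z)$, source region $g$ and sign $\pm$. The boundaries cancel in pairs along the double curves, except for terms containing $s_x^2=0$ at branch points. So the sum is a cycle in $\A$. It lifts the quandle $3$-cycle of the coloring, which is therefore a boundary. $\Box$

\begin{sect}{\bf Remarks.\/} {\rm
(1) Admissibility can be checked one prime at a time. For a finite connected quandle $X$, the theorems therefore give all possibilities for the $p$-primary parts of $\HQ_2(X),\dots,\HQ_n(X)$ when $p$ does not divide $|\HQ_2(X)|$.

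(2) Rack homology is the direct sum of quandle homology and degeneration homology, as conjectured in \cite{CJKS} and proved in \cite{LN}. The second summand is determined by the first \cite{PP}. So Theorems~\ref{thm:main} and \ref{thm:inf} also determine the possible rack homology of the quandles they cover.

(3) We leave open the exact list of sequences for finite connected quandles with $\HQ_2\ne0$, and for finite quandles with several orbits.
}\end{sect}

\end{document}
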